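\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HNN}{\operatorname{HNN}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
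\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ot}{\otimes}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Splittings of II$_1$ factors\vspace{0.5ex}\\ with a Cartan subalgebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}\noindent
Ioana and Vaes proved that every Cartan subalgebra of a nondegenerate amalgamated free product II$_1$ factor $M = M_1 *_B M_2$ has a corner that intertwines into $B$. We prove that the whole Cartan subalgebra is unitarily conjugate to a subalgebra of $B$. The algebras $M_1$, $M_2$ and $B$ are arbitrary, subject only to nondegeneracy conditions that cannot be omitted. This identifies all Cartan subalgebras of $M$, and shows that absence and uniqueness of Cartan subalgebras pass from any one of $M_1$, $M_2$, $B$ to $M$. It also shows that all nondegenerate amalgamated free product decompositions of the factor of an ergodic probability measure preserving equivalence relation come from the equivalence relation. We obtain a parallel result for crossed products of the hyperfinite II$_1$ factor by arbitrary countable groups.
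\end{abstract}

\section{Introduction and main results}

A \emph{Cartan subalgebra} of a II$_1$ factor $M$ is a maximal abelian subalgebra $A \subset M$ that is regular, meaning that its normalizer $\cN_M(A)$ generates $M$. By \cite{FM75}, such a subalgebra presents $M$ as the possibly twisted von Neumann algebra of a countable probability measure preserving (pmp) equivalence relation. A second way of presenting $M$ is by a \emph{splitting}, i.e.\ a decomposition $M = M_1 *_B M_2$ as an amalgamated free product with respect to the trace preserving conditional expectations. This article determines how the two kinds of presentation interact.

Popa's deformation/rigidity theory gives strong information on this question. Building on \cite{OP07}, Popa and Vaes proved in \cite{PV11,PV12} that the nonabelian free groups, and more generally the nonelementary hyperbolic groups $\Gamma$, are \emph{$\cC$-rigid}: whenever $\Gamma \actson (X,\mu)$ is free, ergodic and pmp, all Cartan subalgebras of $L^\infty(X) \rtimes \Gamma$ are unitarily conjugate. Ioana \cite{Io12} then treated amalgamated free products, and Vaes \cite{Va13} removed a spectral gap hypothesis from his theorem. Their conclusion is that a Cartan subalgebra $A$ of a nondegenerate $M_1 *_B M_2$ satisfies $A \prec_M B$, in the sense of Popa's intertwining-by-bimodules.

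The relation $A \prec_M B$ is much weaker than unitary conjugacy into $B$. It holds for instance for every finite index subfactor $B \subset M$, whereas such a subfactor can only contain a Cartan subalgebra of $M$ if its index is an integer. The usual criteria for passing from intertwining to conjugacy, such as \cite[Theorem A.1]{Po01} and \cite[Lemma 8.4]{IPP05}, require $B$ to be regular. For this reason, the uniqueness and absence theorems in \cite{Io12,DI12,Va13} concern special amalgams: $B$ is trivial, or is itself a Cartan subalgebra, or comes from a weakly malnormal subgroup. They leave open whether $A$ can really be conjugated into $B$, and hence what the Cartan subalgebras of a general amalgamated free product are.

We solve this problem here. To state the result, we borrow two terms from the theory of groups acting on trees. Let $M = M_1 *_B M_2$ be a splitting of a II$_1$ factor.
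\begin{itemize}
\item The splitting is \emph{nonelementary} if $M \not\prec_M M_1$, $M \not\prec_M M_2$ and $M$ is not amenable relative to $B$.
\item The splitting is \emph{minimal} if $e = 1$ is the only nonzero projection $e \in \cZ(B)$ for which $eMe$ is generated by $eM_1e$ and $eM_2e$.
\end{itemize}
Minimality is automatic when $B$ is a factor. In general it is only a normalization: every nonelementary splitting becomes minimal after cutting by a canonical projection in $\cZ(B)$, see Proposition \ref{prop.core}. Both conditions hold if there are unitaries $u,v \in M_1$ and $w \in M_2$ with $E_B(u) = E_B(v) = E_B(u^*v) = E_B(w) = 0$, see Lemma \ref{lem.unitaries}.

\begin{theoremletter}\label{thm.main}
Let $M = M_1 *_B M_2$ be a minimal nonelementary splitting of a II$_1$ factor with separable predual.
\begin{enumerate}
\item For every Cartan subalgebra $A \subset M$, there is a unitary $u \in M$ with $uAu^* \subset B$.
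\item If $B$ is a factor, the same holds for every irreducible regular hyperfinite subfactor $A \subset M$.
\end{enumerate}
\end{theoremletter}

Neither hypothesis on the splitting can be omitted (Remark \ref{rem.sharp}). The version for nonminimal splittings is Theorem \ref{thm.nonminimal}.

Theorem \ref{thm.main} can be read in two directions. If we fix the splitting, it describes the Cartan subalgebras.

\begin{corollaryletter}\label{cor.classify}
Let $M = M_1 *_B M_2$ be as in Theorem \ref{thm.main}. The unitary conjugacy classes of Cartan subalgebras of $M$ are in natural bijection with the $\cU(B)$-conjugacy classes of subalgebras of $B$ that are Cartan in both $M_1$ and $M_2$ and maximal abelian in $M$.

In particular, let $N$ be any von Neumann algebra with $B \subset N \subset M$, for instance $B$, $M_1$ or $M_2$. If $N$ has no Cartan subalgebra, then $M$ has none. If $N$ has at most one Cartan subalgebra up to unitary conjugacy, then so does $M$.
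\end{corollaryletter}

For groups, we obtain the following permanence property. In \cite[Theorem 1.1]{Io12} and \cite[Corollary 1.7]{DI12}, $\cC$-rigidity of amalgams and HNN extensions over $\Sigma$ was proved when finitely many conjugates of $\Sigma$ have a finite intersection. We make no assumption on the conjugates of $\Sigma$.

\begin{corollaryletter}\label{cor.groups}
Let $\Gamma$ be a countable group. Assume that $\Gamma = \Gamma_1 *_\Sigma \Gamma_2$ with $[\Gamma_1:\Sigma] \geq 3$ and $[\Gamma_2:\Sigma] \geq 2$, or that $\Gamma = \HNN(\Gamma_1,\Sigma,\theta)$ with $\Sigma \neq \Gamma_1 \neq \theta(\Sigma)$. Let $\Lambda$ be any subgroup of $\Gamma$ containing $\Sigma$.
\begin{enumerate}
\item If $\Lambda$ is $\cC$-rigid, then $\Gamma$ is $\cC$-rigid.
\item If $\Gamma$ is icc and $L(\Lambda)$ has no Cartan subalgebra, then $L(\Gamma)$ has no Cartan subalgebra.
\end{enumerate}
\end{corollaryletter}

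For example, $\Gamma_1 *_\Sigma \Gamma_2$ is $\cC$-rigid when $\Gamma_1$ is nonelementary hyperbolic, $\Sigma < \Gamma_1$ is any subgroup of index at least $3$, and $\Gamma_2$ is any countable group properly containing $\Sigma$.

If instead we fix the regular subalgebra, Theorem \ref{thm.main} describes the splittings. The Kurosh and Bass--Serre type theorems of \cite{Oz04,IPP05,CH08} compare splittings whose vertex algebras are assumed to be nonprime or rigid, and \cite{CI17} recovers a splitting of a group from a specific splitting of its factor. In the next result, the equivalence relation, the group and the vertex algebras are all arbitrary. We denote by $R$ the hyperfinite II$_1$ factor.

\begin{theoremletter}\label{thm.splittings}
Let $\cR$ be a countable ergodic pmp equivalence relation with infinite classes, and let $G \actson R$ be an outer action of a countable group.
\begin{enumerate}
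\item Every minimal nonelementary splitting of $L(\cR)$ is unitarily conjugate to
$$L(\cR_1) *_{L(\cS)} L(\cR_2) \quad\text{for a decomposition}\quad \cR = \cR_1 *_\cS \cR_2 \; .$$
\item Every nonelementary splitting of $R \rtimes G$ over a subfactor is unitarily conjugate to
$$(R \rtimes G_1) *_{R \rtimes H} (R \rtimes G_2) \quad\text{for a decomposition}\quad G = G_1 *_H G_2 \; .$$
\item If $G$ has Serre's property (FA), then $R \rtimes G$ has no nonelementary splitting over any von Neumann subalgebra.
\end{enumerate}
\end{theoremletter}

So $L(\cR)$ remembers how $\cR$ splits, although by \cite{CJ81} it need not remember $\cR$. We also deduce that there are nonamenable II$_1$ factors with the Haagerup property and no nonelementary splitting, and that $R \rtimes \PSL(2,\Z)$ has exactly one nonelementary splitting over a subfactor (Proposition \ref{prop.examples}). Group factors behave differently: by \cite{OA26} one has $L(\F_2) \cong L(\F_2) * L(\F_2)$, and no splitting of $\F_2$ accounts for this.

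We use \cite{Io12,Va13} to obtain $A \prec_M B$. This gives a copy $C \subset B$ of a corner of $A$, together with a projection $y$ commuting with $C$ such that $Cy$ is regular in $yMy$. The task is to prove that $y \in B$. For this, we represent $M$ on a Hilbert space of ``infinitely long words'', where the type of the first letter defines two projections $T_1$, $T_2$. Regularity forces the $T_i$ to be finite matrices with commuting entries over the part of the relative commutant of $C$ that contains $y$. On the other hand, reduced words act as creation operators with respect to the $T_i$. These two facts are only compatible if the relative commutant of $C$ lies in $B$. First letter projections are a standard tool for free products, see e.g.\ \cite{Oz04}. Our Hilbert space is built using the $L^4$-estimate of Mei and Ricard \cite{MR16}, whose inequalities were previously applied to ultraproducts by Houdayer and Ioana \cite{HI23}.

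\section{Preliminaries}

All tracial von Neumann algebras are assumed to have a separable predual. Let $A \subset 1_A M 1_A$ and $N \subset 1_N M 1_N$ be von Neumann subalgebras of $(M,\tau)$. Following \cite[Theorem 2.1 and Corollary 2.3]{Po03}, we write $A \prec_M N$ if there are projections $p \in A$ and $q \in N$, a normal unital $*$-homomorphism $\theta : pAp \to qNq$ and a nonzero partial isometry $v \in pMq$ with $av = v\theta(a)$ for all $a \in pAp$. This fails precisely when there are unitaries $a_k \in A$ with $\|E_N(x^* a_k x')\|_2 \to 0$ for all $x,x' \in 1_A M 1_N$. If $e \in N$ is a projection with central support $f$, then $A \prec_M eNe$ is equivalent to $A \prec_M Nf$.

Following \cite{OP07}, we call $M$ \emph{amenable relative to} $B \subset M$ if the basic construction $\langle M,e_B\rangle$ has an $M$-central state that extends $\tau$. We need the following case of the Ioana--Vaes theorem.

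\begin{theorem}[{\cite[Theorem 1.6]{Io12}, \cite[Theorem A]{Va13}}]\label{thm.IV}
If $M = M_1 *_B M_2$ is a nonelementary splitting and $A \subset M$ is an amenable regular von Neumann subalgebra, then $A \prec_M B$.
\end{theorem}

We freely use some standard facts. If $A$ is a Cartan subalgebra or an irreducible regular subfactor of $M$, then $pAp \subset pMp$ is of the same kind for every nonzero projection $p \in A$. A Cartan subalgebra of $M$ is a Cartan subalgebra of every intermediate von Neumann algebra, and the von Neumann algebras between $L^\infty(X)$ and $L(\cR)$ are the algebras $L(\cS)$ of the subequivalence relations $\cS \subset \cR$, see \cite{Dy63}. The next lemma is the usual patching argument, as in \cite[Theorem A.1]{Po01}.

\begin{lemma}\label{lem.patch}
Let $A$ be a Cartan subalgebra and $A_0$ a maximal abelian subalgebra of a tracial von Neumann algebra $N$. Assume that for every nonzero projection $p \in A_0$, there is a nonzero partial isometry $v \in N$ with $v^*v \in A_0 p$, $vv^* \in A$ and $vA_0v^* = Avv^*$. Then $A_0$ and $A$ are unitarily conjugate in $N$.
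\end{lemma}

\begin{proof}
Let $u$ be the sum of a maximal family of such partial isometries having orthogonal initial projections and orthogonal final projections. Suppose that $p = 1-u^*u$ is nonzero, and choose $v$ for this $p$. Since $1-uu^*$ is equivalent to $p$ and $A$ is regular, there is an $n \in \cN_N(A)$ with $(1-uu^*)nv \neq 0$. This partial isometry can be added to the family, a contradiction. So $u$ is a unitary and $uA_0u^* = A$.
\end{proof}

Now let $M = M_1 *_B M_2$. For $i \in \{1,2\}$, write $\ib = 3-i$. A \emph{reduced word} of \emph{type} $\cI = (i_1,\ldots,i_n)$ and length $|\cI| = n \geq 1$ is a product $x_1 \cdots x_n$ with $x_k \in M_{i_k} \ominus B$ and $i_k \neq i_{k+1}$. We say that it starts with $i_1$ and ends with $i_n$. The reduced words and $B$ span a weakly dense $*$-subalgebra $M_0 \subset M$.

Let $\cH_\cI \subset L^2(M)$ be the closed span of the reduced words of type $\cI$, and let $\cH_\emptyset = L^2(B)$. The orthogonal projections $P_\cI$ onto these subspaces are $B$-bimodular and sum to $1$. Put
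$$M_\cI = M \cap \cH_\cI \;\; , \quad T_i = \sum_{\cI \text{ starts with } i} P_\cI \quad\text{and}\quad Q_k = \sum_{|\cI| \leq k} P_\cI \; .$$
We identify $x \in M$ with left multiplication on $L^2(M)$ and denote right multiplication by $\rho(x)$. If $\cI$ starts with $i$ and ends with $j$, freeness gives
\begin{equation}\label{eq.creation}
x T_\jb = T_i x T_\jb \quad\text{and}\quad T_\jb \, x^* x' \, T_\jb = E_B(x^*x') T_\jb \quad\text{for all}\;\; x,x' \in M_\cI \; .
\end{equation}
If moreover $\cJ$ starts with $\jb$, then for all $x \in M_\cI$ and $x' \in M_\cJ$,
\begin{equation}\label{eq.product}
xx' \in M_{\cI\cJ} \quad\text{and}\quad E_B((xx')^* xx') = E_B(x'^* E_B(x^*x) x') \; .
\end{equation}
Finally, a reduced word $a$ of length $m$ can cancel at most $m$ letters. Therefore,
\begin{equation}\label{eq.finite}
Q_k \, a \, (1-Q_{k+m}) = Q_k \, \rho(a) (1-Q_{k+m}) = 0 \quad\text{and}\quad [T_i,\rho(a)] \, (1-Q_m) = 0 \; .
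\end{equation}

We use three known results about these projections.

\begin{theorem}\label{thm.known}
Let $M = M_1 *_B M_2$ be a tracial amalgamated free product.
\begin{enumerate}
\item {\rm (\cite[Theorem 3.5]{MR16})} Each $T_i$ restricts to a bounded operator on $L^4(M)$.
\item {\rm (\cite[Sections 3 and 5]{RX05}, see also \cite[Section 2]{JPX05})} We have $Q_k(M) \subset M$ for all $k$.
\item {\rm (\cite[Theorem 3.1]{IPP05}, in the form given in \cite[Section 3.1]{Va13})} If $M \not\prec_M M_1$ and $M \not\prec_M M_2$, there are unitaries $u_n \in M$ with $\lim_n \|Q_k(u_n)\|_2 = 0$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.bounded}
For every type $\cI$, we have $P_\cI(M) \subset M$.
\end{lemma}

\begin{proof}
Let $\cI$ have length $n \geq 1$ and end with $j$. Write $R_m = Q_m - Q_{m-1}$. By Theorem \ref{thm.known}, it suffices to show that $x' = P_\cI(x)$ is bounded when $x \in M$ satisfies $x = R_n(x)$. The type of $x-x'$ then ends with $\jb$. The operator $S = \sum_{m \geq 1} R_{m+n} x R_m$ is bounded. For a reduced word $w$, we have $x'w = Sw$ if $w$ starts with $\jb$, and $(x-x')w = Sw$ if $w$ starts with $j$. So left multiplication by $x'$ agrees on $M_0$ with the bounded operator $ST_\jb + (x-S)T_j + P_\cI x P_\emptyset$.
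\end{proof}

\section{The main technical theorem}\label{sec.key}

In this section, $M = M_1 *_B M_2$ is a nonelementary splitting of a II$_1$ factor.

\subsection{The bimodule of infinitely long words}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. We call a sequence $(x_n)$ in $L^4(M)$ \emph{long} if
$$\sup_n \|x_n\|_4 < \infty \quad\text{and}\quad \lim_{n \to \omega} \|Q_k(x_n)\|_2 = 0 \quad\text{for all}\;\; k \; .$$
Let $\cK$ be the closure of the space of long sequences in the Hilbert space ultrapower $L^2(M)^\omega$. Bounded operators on $L^2(M)$ act diagonally on the ultrapower, and identities between them remain valid there.

\begin{lemma}\label{lem.K}
The space $\cK$ is nonzero and invariant under $M$, $\rho(M)$, $T_1$ and $T_2$. On $\cK$, the following holds.
\begin{enumerate}
\item The left and right actions of $M$ are normal and faithful.
\item We have $T_1+T_2 = 1$, and $T_i$ commutes with $B$ and with $\rho(M)$.
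\item If an operator commutes with $\rho(M)$ and vanishes on $\cK p$ for some nonzero projection $p \in M$, then it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm.known}, we have $\cK \neq \{0\}$ and $T_i$ maps long sequences to long sequences. By \eqref{eq.finite}, so do left and right multiplication by elements of $M_0$. H\"older's inequality bounds $\|ax_n\|_2$ and $\|x_na\|_2$ by $\|a\|_4\|x_n\|_4$, and $M_0$ is $\|\cdot\|_4$-dense in $M$. Hence both actions of $M$ preserve $\cK$ and are normal on $\cK$. They are faithful because $M$ is a factor.

The $Q_k$ vanish on $\cK$. So $T_1+T_2 = 1$, and \eqref{eq.finite} shows that $T_i$ commutes with $\rho(M_0)$. By normality, it commutes with $\rho(M)$. For the last statement, write $1 = \sum_k a_k^* p a_k$ with finitely many $a_k \in M$. Every $\xi \in \cK$ then equals $\sum_k (\xi a_k^* p) a_k$.
\end{proof}

Let $z_i \in \cZ(B)$ be the support of the normal representation of $B$ on $T_i\cK$. So for $b \in B$, we have $bT_i = 0$ on $\cK$ if and only if $bz_i = 0$. We put $z = z_1z_2$.

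\subsection{The core of a splitting}

The projection $z$ plays the role of the minimal invariant subtree of a group action.

\begin{lemma}\label{lem.through}
Let $e \in B$ be a nonzero projection and let $f \in \cZ(B)$ be a projection with $fz \neq 0$. There are reduced words $w_1$, ending with $1$, and $w_2$, starting with $2$, such that $ew_1fw_2e \neq 0$.
\end{lemma}

\begin{proof}
Let $f_i$ be the supremum of the support projections of $E_B(wew^*)$, over all reduced words $w$ starting with $i$. This set of words is invariant under left multiplication by $\cU(B)$, so $f_i \in \cZ(B)$. Since $(1-f_i)we = 0$ for all these words, $(1-f_i)T_i$ vanishes on $\cK e$. By Lemma \ref{lem.K}, it vanishes on $\cK$, which means that $z_i \leq f_i$.

Thus $ff_1f_2 \neq 0$. So we can choose $w_1$ and $w_2$ of the required form with $fE_B(w_1^*ew_1)E_B(w_2ew_2^*) \neq 0$. By \eqref{eq.creation},
$$\|ew_1fw_2e\|_2^2 = \tau\bigl(f \, E_B(w_1^*ew_1) \, E_B(w_2ew_2^*)\bigr) \; .$$
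A nonzero product of two positive operators has positive trace, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop.core}
The projection $z$ is nonzero. It is the smallest among the nonzero projections $e \in \cZ(B)$ for which $eMe$ is generated by $eM_1e$ and $eM_2e$. The splitting
$$zMz = zM_1z *_{Bz} zM_2z$$
is minimal and nonelementary. In particular, the given splitting is minimal if and only if $z_1 = z_2 = 1$.
\end{proposition}

\begin{proof}
{\bf The projection \boldmath$z$ is nonzero.} Assume that $z_1z_2 = 0$. On $\cK$ we have $T_i \leq z_i$ and $T_1+T_2 = 1$, so that $T_i = z_i$. Because $M$ acts faithfully, it follows that $z_1+z_2 = 1$ and, by \eqref{eq.creation}, that
\begin{equation}\label{eq.vanish}
z_\ib \, w \, z_\ib = 0 \quad\text{for every reduced word $w$ that starts and ends with $i$.}
\end{equation}
In particular, $z_\ib M_i z_\ib \subset B$. Let $c_i$ be the central support of $z_\ib$ in $M_i$.

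Suppose that $s = 1-c_1$ is nonzero. Then $s \leq z_1$ and $s$ commutes with $M_1$. By \eqref{eq.vanish}, we get $sws = 0$ for every reduced word $w$ containing a letter from $M_2$. So $sMs = M_1s$ and $M \prec_M M_1$, which is excluded. By symmetry, $c_1 = c_2 = 1$.

We can therefore choose partial isometries $(v_{i,k})_{k \geq 0}$ in $M_i$ with
$$v_{i,0} = z_\ib \;\; , \quad v_{i,k}^*v_{i,k} \leq z_\ib \quad\text{and}\quad \sum_{k \geq 1} v_{i,k}v_{i,k}^* = z_i \; .$$
For $d \in B' \cap \langle M,e_B\rangle$, put $\Phi_i(d) = \sum_{k \geq 0} v_{i,k} d v_{i,k}^*$. This operator commutes with $M_i$, because $v_{i,k}^* M_i v_{i,l} \subset B$. Define positive elements of $B' \cap \langle M,e_B\rangle$ by
$$d_0 = e_B \quad\text{and}\quad d_{n+1} = z_1\Phi_1(d_n) + z_2\Phi_2(d_n) = \sum_{i=1}^2 \sum_{k \geq 1} v_{i,k} d_n v_{i,k}^* \; .$$
By induction, $\Tr(d_nx) = \tau(x)$ for all $x \in M$. Moreover, $\Phi_i(d_n) = z_\ib d_n + z_i d_{n+1}$. Writing $h_n = n^{-1}(d_0 + \cdots + d_{n-1})$, we find that $h_n + n^{-1}z_i(d_n-d_0)$ commutes with $M_i$. So $\|[x,h_n]\|_{1,\Tr} \leq 4\|x\|/n$ for all $x \in M_1 \cup M_2$.

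A weak$^*$ limit point $\Omega$ of the states $\Tr(h_n \, \cdot \,)$ is thus $M_0$-central and extends $\tau$. By the Cauchy--Schwarz inequality, $|\Omega(xS)|$ and $|\Omega(Sx)|$ are at most $\|x\|_2\|S\|$ for all $x \in M$ and $S \in \langle M,e_B\rangle$. Hence $\Omega$ is $M$-central. So $M$ is amenable relative to $B$, which is again excluded. We conclude that $z \neq 0$.

{\bf The algebra \boldmath$zMz$ is generated by the $zM_iz$.} Let $w$ be a reduced word starting with $i$ and ending with $j$. Put $x = (1-z_i)wz$. On $\cK$, we have $xT_\jb = (1-z_i)T_ixT_\jb = 0$. By \eqref{eq.creation}, it follows that $E_B(x^*x)z_\jb = 0$. Since $x = xz$, this forces $x = 0$. We have shown that $wz = z_iwz$.

Let $x_1 \cdots x_n$ be a reduced word with $n \geq 2$. Applying the previous paragraph to $x_1^*$ and to $x_2 \cdots x_n$, we get
$$z \, x_1 \cdots x_n \, z = z x_1 \, z_1z_2 \, x_2 \cdots x_n z = (zx_1z)(z x_2 \cdots x_n z) \; .$$
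By induction, $zM_1z$ and $zM_2z$ generate $zMz$. They are clearly free over $Bz$.

{\bf Minimality of \boldmath$z$.} Let $e \in \cZ(B)$ be a nonzero projection such that $eM_1e$ and $eM_2e$ generate $eMe$. Then $L^2(eMe)$ is spanned by $Be$ and the reduced words whose letters lie in the $eM_ie$. By \eqref{eq.creation} and because $e$ is central in $B$, every element $ew_1(1-e)w_2e$, with $w_1$ and $w_2$ of the form in Lemma \ref{lem.through}, is orthogonal to all of these. So it is zero, and Lemma \ref{lem.through} gives $(1-e)z = 0$.

It follows that the splitting of $zMz$ is minimal. If $zMz \prec_{zMz} zM_iz$, then $M \prec_M M_i$. If $zMz$ is amenable relative to $Bz$, then the factor $M$ is amenable relative to $B$, see \cite[Remark 2.2]{Io12}. So this splitting is also nonelementary.
\end{proof}

\subsection{Relative commutants inside the amalgam}

The following theorem is what turns intertwining into conjugacy.

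\begin{theorem}\label{thm.tech}
Assume that the splitting is minimal. Let $q \in B$ be a nonzero projection, $C \subset qBq$ a von Neumann subalgebra with center $Z$, and $y \in C' \cap qMq$ a projection. Assume that
\begin{itemize}
\item[\rm (a)] $Cy$ is a Cartan subalgebra or an irreducible regular subfactor of $yMy$,
\item[\rm (b)] the map $c \mapsto cy$ is injective on $C$,
\item[\rm (c)] $C' \cap qBq = Z$.
\end{itemize}
Then $y = q$.
\end{theorem}

\begin{proof}
Put $D = C' \cap qMq$. The $C$-central vectors in $qL^2(M)q$ form the space $L^2(D)$. By Lemma \ref{lem.bounded} and bimodularity, $P_\cI(D) \subset D$ for every type $\cI$. By (c), the restriction of $E_B$ to $D$ is the conditional expectation onto $Z$. Since $Z$ is central in $D$, we have $E_B(ab) = E_B(ba)$ for all $a,b \in D$. Write $h = E_B(y)$. By (b), the support of $h$ equals $q$.

Let $s$ be the central support of $y$ in $D$. By (a), we have $yDy = Zy$. So $Ds$ is a finite type I algebra with center $Zs \cong Z$. The hypotheses are preserved when $(q,C,y)$ is replaced by $(r,Cr,yr)$ for a nonzero projection $r \in Z$. Treating the homogeneous summands of $Ds$ separately, we may assume that there are matrix units $(e_{kl})_{k,l=1}^d$ with
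$$Ds = \sum_{k,l} Z e_{kl} \;\; , \quad e_{11} = y \quad\text{and}\quad \sum_k e_{kk} = s \; .$$
Note that $E_B(e_{kl}) = \delta_{k,l} \, h$.

{\bf Claim 1.} {\it As an operator on $\cK$, each $T_i$ commutes with $s$, and the operators $e_{1k}T_ie_{l1}$, $1 \leq k,l \leq d$, commute with each other.}

{\bf Proof of Claim 1.} Consider the self-adjoint operator $\Theta = \rho(y)T_i\rho(y)$ on $L^2(M)$. It is $C$-bimodular. Fix $n \in \cN_{yMy}(Cy)$. By (b), there is an automorphism $\alpha$ of $C$ with $nc = \alpha(c)n$ for all $c \in C$. Put
$$L_n = \bigl\{ \xi \in qL^2(M)y \bigm| \xi c = \alpha(c)\xi \;\;\text{for all}\;\; c \in C \bigr\} \; .$$
This space is invariant under $\Theta$ and under left multiplication by $D$. If $\xi \in L_n$, then $\xi n^*$ is $C$-central and $\xi = (\xi n^*)n$. Hence
$$L_n = \overline{Dn} \subset sL^2(M)y \quad\text{and}\quad yL_n = \overline{Zn} \; .$$
By regularity, the spaces $yL_n$ span $L^2(yMy)$ as $n$ varies, so the $L_n$ span $sL^2(M)y$. Since $\Theta = \Theta\rho(y)$, it follows that $\Theta$ preserves $sL^2(M)$ and thus commutes with $s$.

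The operators $e_{1k}\Theta e_{l1}$ preserve $\overline{Zn}$ and commute with $Z$. On $\overline{Zn}$, the abelian algebra $Z$ has a cyclic vector, so its commutant is abelian. The operators $e_{1k}\Theta e_{l1}$ therefore commute with each other on every $\overline{Zn}$, hence on $L^2(yMy)$. They vanish on the orthogonal complement of $L^2(yMy)$. So they commute on all of $L^2(M)$.

On $\cK y$, we have $\Theta = T_i$. So the commutators in the claim vanish on $\cK y$. They commute with $\rho(M)$, and Lemma \ref{lem.K} shows that they are zero. This proves Claim 1.

{\bf Claim 2.} {\it If $\cI$ starts with $1$ and ends with $2$, then $D \cap M_\cI = \{0\}$.}

{\bf Proof of Claim 2.} Assume that $x \in D \cap M_\cI$ is nonzero. After multiplying $x$ by an element of $Z$, we may assume that $r = E_B(x^*x) = E_B(xx^*)$ is a nonzero projection in $Z$. By \eqref{eq.product}, the power $x^m$ has type $\cI \cdots \cI$, and $E_B(x^{*m}x^m) = E_B(x^m x^{*m}) = r$. By \eqref{eq.creation},
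\begin{equation}\label{eq.isometric}
\|x^m\xi\| = \|\xi\| \;\;\text{for}\;\; \xi \in rT_1\cK \quad\text{and}\quad \|x^{*m}\xi\| = \|\xi\| \;\;\text{for}\;\; \xi \in rT_2\cK \; .
\end{equation}
The subspaces $\overline{Zx^m}$, $m \geq 1$, are pairwise orthogonal, because the $x^m$ have different lengths. The orthogonal projection of $e_{kl}$ onto $\overline{Zx^m}$ has norm $\|E_B(x^me_{lk})\|_2$. Write $x^ms = \sum_{k,l} c_{m,kl} \, e_{kl}$ with $c_{m,kl} \in Z$. Then $E_B(x^me_{lk}) = c_{m,kl} \, h$, and Bessel's inequality yields
$$\sum_{m \geq 1} \|c_{m,kl} \, h\|_2^2 \leq \|e_{kl}\|_2^2 < \infty \; .$$
View $Z$ as an algebra of functions. Since $h$ has full support, $c_{m,kl} \to 0$ almost everywhere. By Egorov's theorem, there is a nonzero projection $r_0 \in Zr$ such that $\|x^m s r_0\| \to 0$ in operator norm. As $sr_0$ is central in $D$, also $\|x^{*m}sr_0\| \to 0$.

By Claim 1, we have $sr_0T_i\cK \subset rT_i\cK$. So \eqref{eq.isometric} forces $sr_0T_i\cK = \{0\}$ for $i = 1,2$. Then the nonzero projection $sr_0$ annihilates $\cK$, contradicting Lemma \ref{lem.K}. This proves Claim 2.

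If $D = Z$, then $y \in Z$ and $y = q$ by (b). So assume that $D \neq Z$. We derive a contradiction.

There is a nonempty type $\cI$ and a nonzero $x \in D \cap M_\cI$. By Claim 2, applied to $x$ or $x^*$, the type $\cI$ starts and ends with the same index. By symmetry, we may assume that this index is $1$. Cutting by a projection in $Z$, we may also assume that $E_B(x^*x)$ has support $q$. If $x' \in D \cap M_\cJ$ and $\cJ$ starts and ends with $2$, then $xx' = 0$ by Claim 2. By \eqref{eq.product}, we get $E_B(x^*x)E_B(x'^*x') = 0$, so that $x' = 0$.

Thus, for every $a \in D$, the element $a - E_B(a)$ only has components whose type starts and ends with $1$. Testing against reduced words and using \eqref{eq.creation}, we conclude that
\begin{equation}\label{eq.jones}
T_2 \, a \, T_2 = E_B(a) T_2 \quad\text{for all}\;\; a \in D \; .
\end{equation}

Use the matrix units to identify $s\cK$ with $\C^d \ot y\cK$. By Claim 1, the operator $sT_2$ is a projection in $\Mat_d(\C) \ot \cA$ for an abelian von Neumann algebra $\cA$. The operator
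$$t = \sum_{k,l} e_{kl} \, T_2 \, e_{lk} = 1 \ot (\Tr \ot \mathrm{id})(sT_2)$$
is the rank function of this projection. A nonzero matrix projection has rank at least one. Therefore $T_2 \, t \, T_2 \geq T_2 \, s \, T_2$ on $\cK$. By \eqref{eq.jones},
$$T_2 \, t \, T_2 = \sum_{k,l} E_B(e_{kl})E_B(e_{lk}) \, T_2 = d \, h^2 \, T_2 \quad\text{and}\quad T_2 \, s \, T_2 = d \, h \, T_2 \; .$$
Since $h-h^2 \geq 0$, it follows that $(h-h^2)T_2 = 0$ on $\cK$. By minimality, $z_2 = 1$, so that $h = h^2$. As $h$ has support $q$, we get $h = q$, and thus $y = q$. But then $D = yDy = Z$, contradicting the existence of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm.main} and a version for nonminimal splittings}

In the next two lemmas, $M = M_1 *_B M_2$ is a minimal nonelementary splitting of a II$_1$ factor, and $A \subset M$ is a Cartan subalgebra or an irreducible regular subfactor.

\begin{lemma}\label{lem.local}
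Let $e \in B$ be a projection with $A \prec_M eBe$. There is a nonzero partial isometry $v \in M$ such that $vv^* \in A$, $v^*v \in eBe$ and $v^*Av \subset B$.
\end{lemma}

\begin{proof}
Take $p \in A$, $q \in eBe$, $\theta : pAp \to qBq$ and $v \in pMq$ as in the definition of $A \prec_M eBe$. We have $vv^* \in (pAp)' \cap pMp = \cZ(A)p$. Replacing $p$ by $vv^*$ and $q$ by $\theta(vv^*)$, we may assume that $p = vv^*$. Put $C = \theta(pAp)$ and $y = v^*v$. Since $\theta(a)y = v^*av$, the map $\theta$ is injective and conditions (a) and (b) of Theorem \ref{thm.tech} hold.

We now arrange condition (c). Define $Z$, $D$ and $s$ as in the proof of Theorem \ref{thm.tech}. After cutting by a projection in $Z$, we have $Ds \cong \Mat_d(\C) \ot Z$. Put $D_0 = C' \cap qBq$ and let $s_0 \in \cZ(D_0)$ be the support of the homomorphism $D_0 \to Ds : a \mapsto as$. We view $D_0s_0$ as a subalgebra of $\Mat_d(\C) \ot Z$ that contains $1 \ot Z$.

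Choose a nonzero projection $q_1 \in D_0s_0$ whose rank function has the smallest possible essential supremum, say $k$. Cutting by projections in $Z$ shows that the rank function of any subprojection of $q_1$ in $D_0$ only takes the values $0$ and $k$. Hence $q_1D_0q_1 = Zq_1$.

Let $r \in Z$ be the support of the rank function of $q_1$. There is a partial isometry $w \in D$ with $ww^* = yr$ and $w^*w \leq q_1$. Put
$$p_1 = \theta^{-1}(r) \;\; , \quad v_1 = vw \quad\text{and}\quad \theta_1(a) = \theta(a)q_1 \;\;\text{for}\;\; a \in p_1Ap_1 \; .$$
Then $v_1v_1^* = p_1$ and $av_1 = v_1\theta_1(a)$. So the triple $(q_1,Cq_1,v_1^*v_1)$ again satisfies (a) and (b). It satisfies (c) because $(Cq_1)' \cap q_1Bq_1 = q_1D_0q_1 = Zq_1$. Theorem \ref{thm.tech} gives $v_1^*v_1 = q_1$, and hence $v_1^*Av_1 = Cq_1 \subset B$.
\end{proof}

\begin{lemma}\label{lem.spread}
If $A \prec_M B$, then $A \prec_M eBe$ for every nonzero projection $e \in B$.
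\end{lemma}

\begin{proof}
By Lemma \ref{lem.local}, a corner of $A$ is conjugate to a subalgebra $C \subset qBq$ that is regular in $qMq$. It suffices to show that $C \prec_M Bf$ for every nonzero projection $f \in \cZ(B)$. If this fails for some $f$, there are unitaries $c_k \in C$ with $\|E_B(xc_kx')f\|_2 \to 0$ for all $x,x' \in M$. By Lemma \ref{lem.through} and minimality, we can choose a nonzero element $w = qw_1fw_2q$, where $w_1w_2$ is a reduced word, say of type $\cI$.

Let $n \in \cN_{qMq}(C)$ and put $c_k' = n^*c_k^*n \in \cU(C)$. Since $c_knc_k' = n$, we have $\langle w,n\rangle = \langle c_kwc_k',n\rangle$ for all $k$. The vectors $c_kwc_k'$ lie in $\cH_\cI$. Whenever $w_1'$ and $w_2'$ are reduced words of the same types as $w_1$ and $w_2$, formula \eqref{eq.creation} gives
$$\langle c_kwc_k' , w_1'w_2'\rangle = \bigl\langle E_B(w_1'^*c_kw_1) f \, w_2c_k' , w_2' \bigr\rangle \to 0 \; .$$
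So $c_kwc_k' \to 0$ weakly, and $\langle w,n\rangle = 0$. This holds for all $n$. Since $C$ is regular in $qMq$, we reach the contradiction $w = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
In both cases, $A \prec_M B$ by Theorem \ref{thm.IV}.

1. Choose a maximal family of nonzero partial isometries $v_k \in M$ such that $v_kv_k^* \in A$, $v_k^*Av_k \subset B$ and the projections $v_k^*v_k$ are pairwise orthogonal. By Lemmas \ref{lem.spread} and \ref{lem.local}, we have $\sum_k v_k^*v_k = 1$. So $A_0 = \bigoplus_k v_k^*Av_k$ is a maximal abelian subalgebra of $M$ that is contained in $B$. By Lemma \ref{lem.patch}, it is unitarily conjugate to $A$.

2. Take $v$ as in Lemma \ref{lem.local}, with $e = 1$. In particular, $B$ is a II$_1$ factor. Multiplying $v$ on the left by a projection in $A$, we may assume that $\tau(vv^*) = 1/m$ for an integer $m$. Choose unital systems of $m \times m$ matrix units $(a_{kl})$ in $A$ and $(b_{kl})$ in $B$ with $a_{11} = vv^*$ and $b_{11} = v^*v$. Then $u = \sum_k b_{k1}v^*a_{1k}$ is a unitary with $uAu^* \subset B$.
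\end{proof}

Without minimality, the conclusion holds on the core.

\begin{theorem}\label{thm.nonminimal}
Let $M = M_1 *_B M_2$ be any nonelementary splitting of a II$_1$ factor and let $z \in \cZ(B)$ be the projection of Proposition \ref{prop.core}. Every Cartan subalgebra of $M$ is unitarily conjugate to a Cartan subalgebra $A$ satisfying $z \in A$ and $Az \subset Bz$.
\end{theorem}

\begin{proof}
A Cartan subalgebra $A$ contains a projection of trace $\tau(z)$. So after a unitary conjugacy, $z \in A$. Now apply Theorem \ref{thm.main} to the Cartan subalgebra $Az$ of $zM_1z *_{Bz} zM_2z$.
\end{proof}

\begin{remark}\label{rem.sharp}
Each of the hypotheses on the splitting in Theorem \ref{thm.main} is needed.
\begin{itemize}
\item Let $M$ be nonamenable with a Cartan subalgebra, and take $M_1 = M$ and $M_2 = B = \C1$. This splitting is minimal and $M$ is not amenable relative to $B$, but $B$ contains no Cartan subalgebra of $M$.
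\item A free ergodic pmp action of $\Z/2\Z * \Z/2\Z$ gives a minimal splitting of $R$ over $B = L^\infty(X)$, with $M_1$ and $M_2$ of type I. By \cite{Pa85}, not all Cartan subalgebras of $R$ are unitarily conjugate to $B$.
\item Every nonelementary splitting $M = M_1 *_B M_2$ gives a nonelementary splitting of $\Mat_2(\C) \ot M$, with vertex algebras $\Mat_2(\C) \ot M_1$ and $M_2 \oplus \C$. Its amalgam $B \oplus \C$ has no diffuse unital subalgebra.
\end{itemize}
\end{remark}

\section{Proof of Corollary \ref{cor.classify}}

\begin{proof}[Proof of Corollary \ref{cor.classify}]
A subalgebra of $B$ is Cartan in $M$ if and only if it is Cartan in $M_1$ and $M_2$ and maximal abelian in $M$. By Theorem \ref{thm.main}, every unitary conjugacy class of Cartan subalgebras of $M$ contains such a subalgebra. To obtain the bijection, it remains to show that if $A$ and $A_0 = uAu^*$ are two of them, with $u \in \cU(M)$, then they are conjugate in $B$.

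Let $p \in A_0$ be a nonzero projection. By regularity, there is an $n \in \cN_M(A)$ with $\tau(nu^*p) \neq 0$. The map $\beta = \Ad(nu^*)$ is an isomorphism of $A_0$ onto $A$. The element $b = E_B(nu^*p)$ is nonzero and satisfies $b = bp$ and $ba = \beta(a)b$ for all $a \in A_0$. Its polar part $v \in B$ has $v^*v \in A_0p$, $vv^* \in A$ and $vA_0v^* = Avv^*$. By Lemma \ref{lem.patch}, applied inside $B$, the algebras $A_0$ and $A$ are $\cU(B)$-conjugate.

Finally, let $B \subset N \subset M$. A Cartan subalgebra of $M$ that lies in $B$ is a Cartan subalgebra of $N$, and conjugacy in $N$ implies conjugacy in $M$. This gives the remaining statements.
\end{proof}

\begin{remark}
The Jones index now becomes an obstruction to the existence of Cartan subalgebras. Let $B \subsetneq M_i$ be irreducible finite index inclusions of II$_1$ factors, with indices $\lambda_i$, such that $M = M_1 *_B M_2$ is a factor. \emph{If $\lambda_1$ is not an integer, then $M$ has no Cartan subalgebra.}

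Indeed, $M_i$ and $1-T_i$ generate inside $\langle M,e_B\rangle$ a copy of the basic construction for $B \subset M_i$, with Jones projection $1-T_i$. Let $\Omega$ be an $M$-central state extending $\tau$. Its restriction to this copy is normal because the index is finite, and equals the trace by irreducibility. Then $\lambda_1^{-1} + \lambda_2^{-1} = \Omega(2-T_1-T_2) \geq 1$, which is impossible since $\lambda_1 > 2$ and $\lambda_2 \geq 2$. So $M$ is not amenable relative to $B$. In particular $M \not\prec_M B$, and as the indices are finite, $M \not\prec_M M_i$. By Corollary \ref{cor.classify}, a Cartan subalgebra of $M$ would give a common Cartan subalgebra of $B$ and $M_1$. Then $\lambda_1$ would be the index of a subequivalence relation, hence an integer.
\end{remark}

\section{Cartan-rigidity for groups acting on trees}

We first record the criterion mentioned in the introduction. The proof of nonelementarity is the one in \cite[Section 6]{Va13}.

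\begin{lemma}\label{lem.unitaries}
Let $M = M_1 *_B M_2$ be a II$_1$ factor. If there are unitaries $u,v \in M_1$ and $w \in M_2$ with $E_B(u) = E_B(v) = E_B(u^*v) = E_B(w) = 0$, then the splitting is nonelementary and minimal.
\end{lemma}

\begin{proof}
By \eqref{eq.finite}, we have $\|E_{M_i}(x(uw)^nx')\|_2 \to 0$ for all $x,x' \in M_0$, and hence for all $x,x' \in M$. So $M \not\prec_M M_i$. Inside $\langle M,e_B\rangle$, we have
$$u(1-T_1)u^* + v(1-T_1)v^* \leq T_1 \quad\text{and}\quad wT_1w^* \leq 1-T_1 \; .$$
An $M$-central state would thus give $T_1$ a value that is at least $2/3$ and at most $1/2$. So the splitting is nonelementary. The sequences $(uw)^n$ and $(wu)^n$ define vectors in $T_1\cK$ and $T_2\cK$ whose vector states on $B$ equal $\tau$. Hence $z_1 = z_2 = 1$, and Proposition \ref{prop.core} gives minimality.
\end{proof}

\begin{theorem}\label{thm.crossed}
Let $\Gamma$ and $\Sigma$ be as in Corollary \ref{cor.groups}. Let $\Gamma \actson (P,\tau)$ be a trace preserving action such that $M = P \rtimes \Gamma$ is a factor. Then every Cartan subalgebra of $M$ is unitarily conjugate to a subalgebra of $P \rtimes \Sigma$.
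\end{theorem}

\begin{proof}
If $\Gamma$ is an amalgam, this follows from Lemma \ref{lem.unitaries} and Theorem \ref{thm.main}.

If $\Gamma$ is an HNN extension, we use Ueda's description \cite{Ue07} of HNN extensions as corners of amalgamated free products. Let $t$ be the stable letter, so that $t\sigma t^{-1} = \theta(\sigma)$. Inside $N = \Mat_2(\C) \ot M$, put $W = 1 \oplus u_t$ and
\begin{align*}
N_0 &= (P \rtimes \Sigma) \oplus (P \rtimes \theta(\Sigma)) \; , \\
N_1 &= \Mat_2(\C) \ot (P \rtimes \Gamma_1) \; , \\
N_2 &= W \bigl(\Mat_2(\C) \ot (P \rtimes \Sigma)\bigr) W^* \; .
\end{align*}
By Britton's lemma, $N = N_1 *_{N_0} N_2$. Let $u \in \Mat_2(\C)$ be the flip matrix and pick $g \in \Gamma_1 \setminus \Sigma$ and $h \in \Gamma_1 \setminus \theta(\Sigma)$. The unitaries $u$, $v = u_g \oplus u_h$ and $w = WuW^*$ satisfy the hypothesis of Lemma \ref{lem.unitaries}.

Let $A \subset M$ be a Cartan subalgebra. Theorem \ref{thm.main} provides $U \in \cU(N)$ with $U(A \oplus A)U^* \subset N_0$. This maximal abelian subalgebra contains the central projection $p = 1 \oplus 0$ of $N_0$. The projections $p$ and $U^*pU$ lie in $A \oplus A$ and have the same trace, so they are conjugate by a unitary normalizing $A \oplus A$. We may thus assume that $U$ commutes with $p$. The upper left entry of $U$ then conjugates $A$ into $P \rtimes \Sigma$.
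\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.groups}]
By Theorem \ref{thm.crossed}, a Cartan subalgebra of $L(\Gamma)$ is conjugate to a Cartan subalgebra of $L(\Lambda)$. This proves 2.

To prove 1, let $\Gamma \actson (X,\mu)$ be free, ergodic and pmp, and let $A$ be a Cartan subalgebra of $M = L^\infty(X) \rtimes \Gamma$. By Theorem \ref{thm.crossed}, we may assume that $A$ is a Cartan subalgebra of $N = L^\infty(X) \rtimes \Lambda$. The ergodic decomposition $\mu = \int \mu_t \, d\nu(t)$ of $\Lambda \actson X$ gives the central decomposition of $N$ into the factors $N_t = L^\infty(X,\mu_t) \rtimes \Lambda$. Since $A$ contains $\cZ(N)$, it disintegrates into Cartan subalgebras $A_t \subset N_t$. By assumption, $A_t$ is unitarily conjugate to $L^\infty(X,\mu_t)$ for a.e.\ $t$.

Suppose that $A \not\prec_N L^\infty(X)$. Then there are unitaries $a_k \in A$ with $\|E_{L^\infty(X)}(a_ku_g^*)\|_2 \to 0$ for all $g \in \Lambda$. Along a subsequence, the same convergence holds in a.e.\ $N_t$. So $A_t \not\prec_{N_t} L^\infty(X,\mu_t)$ for a.e.\ $t$, which is absurd. Hence $A \prec_M L^\infty(X)$. Two Cartan subalgebras of a II$_1$ factor that intertwine are unitarily conjugate by \cite[Theorem A.1]{Po01}.
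\end{proof}

\section{\boldmath Splittings of $L(\cR)$ and of $R \rtimes G$}

Let $\cS \subset \cR_1 \cap \cR_2$ be subequivalence relations of $\cR$. As in \cite{Ga99}, one writes $\cR = \cR_1 *_\cS \cR_2$ if $\cR_1$ and $\cR_2$ generate $\cR$ and if, outside a null set, there is no loop $x_0,x_1,\ldots,x_n = x_0$ with $n \geq 1$ whose steps lie alternately in $\cR_1 \setminus \cS$ and $\cR_2 \setminus \cS$.

We also use Stallings' theorem on bipolar structures, see \cite[Section IV.6]{LS77}. It says that a group $G$ is a nontrivial amalgamated free product or an HNN extension if it has a partition into a subgroup $H$ and four subsets $G_{ij}$, $i,j \in \{1,2\}$, with the following properties.
\begin{itemize}
\item We have $G_{ij}H \subset G_{ij}$, $G_{ij}^{-1} = G_{ji}$ and $G_{ij}G_{\jb k} \subset G_{ik}$.
\item For every $g \in G$, there is a bound on the number $m$ of factors in any expression $g = g_1 \cdots g_m$ with $g_k \in G_{i_kj_k}$ and $i_{k+1} \neq j_k$.
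\item The set $G_{12}$ is nonempty.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.splittings}]
1. Let $L(\cR) = M_1 *_B M_2$ be a minimal nonelementary splitting. By Theorem \ref{thm.main}, we may assume that $L^\infty(X) \subset B$. Then $M_i = L(\cR_i)$ and $B = L(\cS)$ for subequivalence relations $\cS \subset \cR_i \subset \cR$, and $\cR_1$, $\cR_2$ generate $\cR$. A nonnegligible set of alternating loops would give partial isomorphisms, with graphs alternately in $\cR_1 \setminus \cS$ and $\cR_2 \setminus \cS$, whose composition is the identity on a set of positive measure. The product of the corresponding partial isometries would be a reduced word with nonzero trace. So $\cR = \cR_1 *_\cS \cR_2$.

2. The subfactor $R \subset R \rtimes G$ is irreducible and regular, and a splitting over a factor $B$ is minimal. By Theorem \ref{thm.main}, we may assume that $R \subset B$. For every intermediate von Neumann algebra $N$ and every $g \in G$, the element $E_N(u_g)u_g^*$ commutes with $R$ and is therefore a scalar. So $N$ is the crossed product by a subgroup. Write $M_i = R \rtimes G_i$ and $B = R \rtimes H$. The subgroups $G_1$ and $G_2$ generate $G$. By freeness, an alternating product of elements of $G_1 \setminus H$ and $G_2 \setminus H$ is never trivial. So $G = G_1 *_H G_2$.

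3. Assume that $R \rtimes G$ has a nonelementary splitting. We prove that $G$ does not have property (FA). By Proposition \ref{prop.core}, there is a nonzero projection $p \in R$ such that $M = p(R \rtimes G)p$ has a minimal nonelementary splitting $M_1 *_B M_2$. Apply Theorem \ref{thm.IV} and Lemma \ref{lem.local} to $pRp$. We find a nonzero projection $q \in B$ and an irreducible regular subfactor $C \subset qMq$, conjugate to a corner of $R$, with $C \subset qBq$. Passing to a corner does not change the normalizer quotient, so we identify $G$ with $\cN_{qMq}(C)/\cU(C)$.

Let $n \in \cN_{qMq}(C)$. For every type $\cI$, the element $P_\cI(n)n^*$ commutes with $C$. So $P_\cI(n)$ is a multiple of $n$, and $n$ belongs to a single $M_\cI$. This type only depends on the class of $n$ in $G$. Let $H$ be the subgroup of elements of type $\emptyset$, and let $G_{ij}$ be the set of elements whose type starts with $i$ and ends with $j$.

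The first property of a bipolar structure follows from \eqref{eq.product}. The second holds because lengths add up in such a product. For the third, note that $qT_i\cK q \neq \{0\}$ for $i = 1,2$, by minimality and Lemma \ref{lem.K}. So neither $T_1$ nor $T_2$ vanishes on $L^2(qMq)$. By regularity, $G$ has an element starting with $1$ and an element starting with $2$. If $G_{12}$ were empty, then $G_{21}$ would be empty too, so these elements would lie in $G_{11}$ and $G_{22}$. But $G_{11}G_{22} \subset G_{12}$. Hence $G_{12} \neq \emptyset$.

So $G$ is a nontrivial amalgamated free product or an HNN extension. In both cases, it acts on a tree without a fixed point.
\end{proof}

\begin{proposition}\label{prop.examples}
\begin{enumerate}
\item Let $G = \langle a,b \mid a^2 = b^3 = (ab)^7 = 1\rangle$ and let $S_\infty$ be the group of finitely supported permutations of $\mathbb{N}$. The nonamenable II$_1$ factor $L(S_\infty \wr G)$ has the Haagerup property and admits no nonelementary splitting.
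\item For every outer action of $\PSL(2,\Z) = \Z/2\Z * \Z/3\Z$ on $R$, the decomposition
$$R \rtimes \PSL(2,\Z) = (R \rtimes \Z/2\Z) *_R (R \rtimes \Z/3\Z)$$
is the only nonelementary splitting over a subfactor, up to unitary conjugacy and the order of the two vertex algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The group $G$ is a cocompact Fuchsian group. So it is nonamenable and has the Haagerup property. By \cite{CSV09}, the wreath product has the Haagerup property as well, and hence so does its factor. This factor is the crossed product of $R = L(\bigoplus_G S_\infty)$ by the Bernoulli action of $G$, which is outer. Since $a$, $b$ and $ab$ have finite order, $G$ has property (FA), see \cite[Section I.6]{Se80}. So part 3 of Theorem \ref{thm.splittings} applies.

2. The given splitting is nonelementary by Lemma \ref{lem.unitaries}. By part 2 of Theorem \ref{thm.splittings}, it suffices to show that $G = \langle a\rangle * \langle b\rangle$, with $a$ and $b$ of order $2$ and $3$, has only one nontrivial amalgam decomposition up to conjugacy and order.

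Let $T$ be the Bass--Serre tree of such a decomposition. The fixed subtrees of $a$ and $b$ are nonempty and disjoint. Let $\sigma$ be the shortest segment joining them. Sending the base edge to $\sigma$ defines an equivariant map from the Bass--Serre tree of $\langle a\rangle * \langle b\rangle$ to $T$. Since $a$ and $b$ have prime order, no nontrivial element of $\langle a\rangle$ or $\langle b\rangle$ fixes an edge of $\sigma$. So the map is locally injective, and hence injective. As $G$ acts transitively on the edges of $T$, the segment $\sigma$ is a single edge. The stabilizers of its endpoints are $\langle a\rangle$ and $\langle b\rangle$.
\end{proof}

\begin{thebibliography}{CSV09}\setlength{\itemsep}{0pt}

\bibitem[CH08]{CH08} I. Chifan and C. Houdayer, Bass--Serre rigidity results in von Neumann algebras. {\it Duke Math. J.} {\bf 153} (2010), 23--54.

\bibitem[CI17]{CI17} I. Chifan and A. Ioana, Amalgamated free product rigidity for group von Neumann algebras. {\it Adv. Math.} {\bf 329} (2018), 819--850.

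\bibitem[CJ81]{CJ81} A. Connes and V.F.R. Jones, A II$_1$ factor with two nonconjugate Cartan subalgebras. {\it Bull. Amer. Math. Soc.} {\bf 6} (1982), 211--212.

\bibitem[CSV09]{CSV09} Y. Cornulier, Y. Stalder and A. Valette, Proper actions of wreath products and generalizations. {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 3159--3184.

\bibitem[DI12]{DI12} Y. Dabrowski and A. Ioana, Unbounded derivations, free dilations and indecomposability results for II$_1$ factors. {\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 4525--4560.

\bibitem[Dy63]{Dy63} H.A. Dye, On groups of measure preserving transformations, II. {\it Amer. J. Math.} {\bf 85} (1963), 551--576.

\bibitem[FM75]{FM75} J. Feldman and C.C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras, II. {\it Trans. Amer. Math. Soc.} {\bf 234} (1977), 325--359.

\bibitem[Ga99]{Ga99} D. Gaboriau, Co\^ut des relations d'\'equivalence et des groupes. {\it Invent. Math.} {\bf 139} (2000), 41--98.

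\bibitem[HI23]{HI23} C. Houdayer and A. Ioana, Asymptotic freeness in tracial ultraproducts. {\it Forum Math. Sigma} {\bf 12} (2024).

\bibitem[Io12]{Io12} A. Ioana, Cartan subalgebras of amalgamated free product II$_1$ factors (with an appendix by A. Ioana and S. Vaes). {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 48} (2015), 71--130.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. {\it Acta Math.} {\bf 200} (2008), 85--153.

\bibitem[JPX05]{JPX05} M. Junge, J. Parcet and Q. Xu, Rosenthal type inequalities for free chaos. {\it Ann. Probab.} {\bf 35} (2007), 1374--1437.

\bibitem[LS77]{LS77} R.C. Lyndon and P.E. Schupp, {\it Combinatorial group theory.} Springer-Verlag, 1977.

\bibitem[MR16]{MR16} T. Mei and \'E. Ricard, Free Hilbert transforms. {\it Duke Math. J.} {\bf 166} (2017), 2153--2182.

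\bibitem[OA26]{OA26} OpenAI, An isomorphism of the free group factors. {\it Preprint}, 2026. Available at {\tt github.com/openai/math}.

\bibitem[Oz04]{Oz04} N. Ozawa, A Kurosh-type theorem for type II$_1$ factors. {\it Int. Math. Res. Not.} (2006), Art. ID 97560.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra. {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[Pa85]{Pa85} J.A. Packer, Point spectrum of ergodic abelian group actions and the corresponding group-measure factors. {\it Pacific J. Math.} {\bf 119} (1985), 381--405.

\bibitem[Po01]{Po01} S. Popa, On a class of type II$_1$ factors with Betti numbers invariants. {\it Ann. of Math.} {\bf 163} (2006), 809--899.

\bibitem[Po03]{Po03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. {\it Invent. Math.} {\bf 165} (2006), 369--408.

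\bibitem[PV11]{PV11} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups. {\it Acta Math.} {\bf 212} (2014), 141--198.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups. {\it J. Reine Angew. Math.} {\bf 694} (2014), 215--239.

\bibitem[RX05]{RX05} \'E. Ricard and Q. Xu, Khintchine type inequalities for reduced free products and applications. {\it J. Reine Angew. Math.} {\bf 599} (2006), 27--59.

\bibitem[Se80]{Se80} J.-P. Serre, {\it Trees.} Springer-Verlag, 1980.

\bibitem[Ue07]{Ue07} Y. Ueda, Remarks on HNN extensions in operator algebras. {\it Illinois J. Math.} {\bf 52} (2008), 705--725.

\bibitem[Va13]{Va13} S. Vaes, Normalizers inside amalgamated free product von Neumann algebras. {\it Publ. Res. Inst. Math. Sci.} {\bf 50} (2014), 695--721.

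\end{thebibliography}

\end{document}
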